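\documentclass{amsart}
\usepackage{amsmath,amssymb}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[Yang--Baxter implies detailed balance]{Independence preserving property of analytic Yang--Baxter maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Yang--Baxter equation implies detailed balance. Let $F$ belong to a real-analytic family of diffeomorphisms of a square which solves the Yang--Baxter equation, and let the partial derivatives of $F$ have no zeros. Then $F$ sends some product measure with a positive analytic density to a product measure. Neither rationality nor reversibility is assumed.

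More precisely, either $F$ is of an elementary affine type, for which the measures are explicit but may be infinite, or changes of the four variables turn $F$ into one of the quadrirational maps $H_I^+$, $H_{II}^+$, $H_{III}^A$. In the second case $F$ preserves independence exactly for a three-parameter family of transformed generalized beta, Kummer or generalized inverse Gaussian laws. For analytic maps this explains the connection observed by Sasada and Uozumi.
\end{abstract}

\maketitle

\section{Introduction}

Three families of laws on $(0,\infty)$ appear in this paper. They are the Kummer, the generalized inverse Gaussian and the generalized second kind beta laws, with densities proportional to
\begin{align*}
\mathcal K(a,b,c):&\quad x^{a-1}(1+x)^{-b}e^{-cx},\\
\mathrm{GIG}(\lambda,a,b):&\quad x^{\lambda-1}e^{-ax-b/x},\\
\mathrm{GB}(\lambda,a,b;\alpha):&\quad x^{b+\lambda-1}(1+\alpha x)^{-a-\lambda}(1+x)^{\lambda-b}.
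\end{align*}
In the terminology of Croydon and Sasada \cite{CS}, measures $\mathsf m_1,\dots,\mathsf m_4$ solve the {\it detailed balance equation} for a map $F$ of two variables when
\begin{equation}\label{db}
F(\mathsf m_1\otimes\mathsf m_2)=\mathsf m_3\otimes\mathsf m_4 .
\end{equation}
For probability measures, \eqref{db} says that $F$ preserves independence. It is shown in \cite{CS} that such solutions describe the product invariant measures of the lattice recursion driven by $F$.

The classical examples are the Lukacs property \cite{L55} and the Matsumoto--Yor property \cite{MY}. Both are limits of examples found much later. For distinct $\alpha,\beta>0$ and for $1\ne\gamma>0$ consider the involutions of $(0,\infty)^2$
\begin{align*}
H_I(x,y)&=\left(\tfrac y\alpha\,\tfrac{\beta+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\beta xy},\;\tfrac x\beta\,\tfrac{\alpha+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\alpha xy}\right),\\
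H_{II}(x,y)&=\left(y\,\tfrac{\gamma+x+\gamma y}{1+x+y},\;\tfrac x\gamma\,\tfrac{1+x+\gamma y}{1+x+y}\right),\qquad
H_{III}(x,y)=\left(y\,\tfrac{x+\gamma y}{x+y},\;\tfrac x\gamma\,\tfrac{x+\gamma y}{x+y}\right).
\end{align*}
The independence property of $H_{III}$, a form of the discrete KdV map, goes back to \cite{CS}. That of $H_{II}$ was found by Koudou and Weso\l owski \cite{KW} and by Sasada and Uozumi \cite{SU}, who also treated $H_I$. The converse statements were proved in \cite{LW} for $H_{III}$, in \cite{KW} for $H_{II}$ and in \cite{KLPW} for $H_I$. Together these results say the following. If $X,Y$ are independent, positive and non-Dirac, then the components of $H(X,Y)$ are independent if and only if the law of $(X,Y)$ is
\begin{equation}\label{laws}
\begin{array}{lll}
H_I:&\mathrm{GB}(\lambda,a,b;\alpha)\otimes\mathrm{GB}(-\lambda,a,b;\beta),&|\lambda|<\min(a,b),\\
H_{II}:&\mathcal K(a,b,c)\otimes\mathcal K(b,a,\gamma c),&a,b,c>0,\\
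H_{III}:&\mathrm{GIG}(\lambda,a,b)\otimes\mathrm{GIG}(-\lambda,\gamma a,b),&a,b>0,\ \lambda\in\R.
\end{array}
\end{equation}

The same maps were known earlier for a different reason. They are the solutions $H_I^+$, $H_{II}^+$, $H_{III}^A$ of the Yang--Baxter equation in the classification of quadrirational maps \cite{ABS,PSTV}. Sasada and Uozumi noticed this coincidence and singled out its explanation as the main question of the subject. The question was repeated in \cite{KNS}. Recently Gyotoku \cite{G} showed that, once one regular solution of \eqref{db} is given, the others correspond to abelian relations of a planar web. In all this work the link with the Yang--Baxter equation is checked on a list of explicit maps. The list itself was obtained from the assumption of quadrirationality, which is not preserved by the changes of variables natural for \eqref{db}.

In this paper we start from the Yang--Baxter equation itself. We show that it implies detailed balance for every analytic diffeomorphism with non-vanishing partial derivatives. Apart from an elementary class, it even forces the map to be $H_I$, $H_{II}$ or $H_{III}$ in suitable coordinates (Theorem \ref{main}). Thus rationality, and the three families \eqref{laws}, are consequences of the equation. The proof attaches to the map a system of first order differential operators and shows that they generate $\mathfrak{sl}_2$ and act on quadratic polynomials. This leads to the construction by two conics which is due to Adler, Bobenko and Suris \cite{ABS}.

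Section 2 contains the main result and its probabilistic consequence. In Section 3 we introduce the differential operators and state a local classification theorem. Its proof, in several steps, occupies Section 4. In Section 5 we pass from the local result to the global one.

\section{Yang--Baxter maps and the independence property}

Let $I$ be an open interval and $\Lambda$ a connected open subset of $\R^d$, $d\ge0$. Analytic means real-analytic.

\begin{definition}
An {\it analytic Yang--Baxter map} is a family of diffeomorphisms $F^{\alpha,\beta}:I^2\to I^2$, $\alpha,\beta\in\Lambda$, which is analytic in $(x,y,\alpha,\beta)$ and satisfies
\begin{equation}\label{YB}
F_{12}^{\alpha,\beta}\circ F_{13}^{\alpha,\gamma}\circ F_{23}^{\beta,\gamma}=F_{23}^{\beta,\gamma}\circ F_{13}^{\alpha,\gamma}\circ F_{12}^{\alpha,\beta}
\end{equation}
on $I^3$. The subscripts indicate the coordinates on which a map acts.
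\end{definition}

\begin{definition}
Let $F(x,y)=(u,v)$ be an analytic diffeomorphism of $I^2$. It is {\it nonsingular} if $u_x,u_y,v_x,v_y$ have no zeros. It is {\it equivalent} to each map $(\phi_3\times\phi_4)\circ F\circ(\phi_1\times\phi_2)^{-1}$, where the $\phi_r$ are analytic diffeomorphisms of $I$ onto intervals. It is {\it of affine type} if it is equivalent to a map which satisfies
\begin{equation}\label{aff}
u=a(v)x+b(v),\qquad y=c(x)v+d(x)
\end{equation}
for some analytic functions $a,b,c,d$.
\end{definition}

\begin{theorem}\label{main}
Let $F=F^{\alpha_0,\beta_0}$ be a nonsingular member of an analytic Yang--Baxter map. Then $F$ is of affine type, or it is equivalent to one of $H_I$, $H_{II}$, $H_{III}$.
\end{theorem}

\begin{corollary}\label{cor}
For every such $F$, equation \eqref{db} has a solution in measures with positive analytic densities on $I$.

If $F$ is not of affine type, there are analytic diffeomorphisms $\phi_1,\phi_2:I\to(0,\infty)$ and a row of \eqref{laws} with the following property. For independent, non-Dirac, $I$-valued $X$ and $Y$, the components of $F(X,Y)$ are independent if and only if the law of $(\phi_1(X),\phi_2(Y))$ belongs to that row.
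\end{corollary}

\begin{proof}
Solutions of \eqref{db} are transported by equivalence. By Theorem \ref{main} and \eqref{laws} it remains to consider \eqref{aff}. There $du\wedge dv=a(v)\,dx\wedge dv$ and $dx\wedge dy=c(x)\,dx\wedge dv$. Hence $a$ and $c$ have no zeros, and the map sends $\frac{dx}{|c(x)|}\otimes dy$ to $du\otimes\frac{dv}{|a(v)|}$.
\end{proof}

\begin{remark}
For maps of affine type infinite measures cannot be avoided. Take $I=\R$, $\Lambda=(0,1)$ and
$$F^{\alpha,\beta}(x,y)=\left(\tfrac{tx+y}{1+t},\,\tfrac{x+ty}{1+t}\right),\qquad t=\alpha-\beta.$$
This is Yang's solution of \eqref{YB} in the permutation representation, and it is nonsingular for $t\ne0$. If it preserves independence of $X$ and $Y$, they are normal by the Darmois--Skitovich theorem \cite{KLR}. The covariance of the image is $t(\mathrm{Var}\,X+\mathrm{Var}\,Y)/(1+t)^2$, so both are constant. We do not attempt to list the Yang--Baxter maps of affine type.
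\end{remark}

\section{The operators of a Yang--Baxter map and the local classification}

\subsection{Kernels}
Let $J$ be the Jacobian of $F(x,y)=(u,v)$. Near a point where the four partial derivatives are nonzero, $(x,v)$ are coordinates. We call
$$A^+(x,v)=-u_y/J\qquad\mbox{and}\qquad A^-(v,x)=v_x$$
the {\it kernels} of $F$. In these coordinates $\partial_v+A^+\partial_x$ annihilates $u$, and $\partial_x+A^-\partial_v$ annihilates $y$. The functions $A^+$, $A^-$ and $1-A^+A^-=u_xv_y/J$ do not vanish. The {\it Lie algebra of a kernel} $A(s,t)$ is the one generated by the vector fields $A(\cdot,t)\partial_s$ as $t$ varies.

We will use Lie's classification \cite[Ch.~2]{O}. A finite-dimensional Lie algebra of germs of analytic vector fields on a line, not all vanishing at the point, is spanned in a suitable coordinate by the first one, two or three of $\partial$, $x\partial$, $x^2\partial$.

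\begin{proposition}\label{affine}
If $F$ is nonsingular and at some point the Lie algebras of both kernels have dimension at most two, then $F$ is of affine type.
\end{proposition}

\begin{proof}
By analyticity these algebras are locally constant on $I^2$. The algebra of $A^+$ has a canonical one-dimensional ideal, namely itself or its derived algebra, spanned by a field without zeros. Continuing this field we get a global coordinate $\phi_1(x)$ in which all the fields $A^+\partial_x$ are affine. So, in the coordinates $(u,v)\in I^2$, we have $\partial_v\phi_1(x)=p(v)\phi_1(x)+q(v)$. Solving this equation gives the first relation in \eqref{aff}, with $\phi_3(u)=\phi_1(x(u,v_0))$. The second follows in the same way from $A^-$, in the coordinates $(x,y)\in I^2$.
\end{proof}

\subsection{Words and a generic point}
We use the interpretation of \eqref{YB} as consistency on a cube \cite{ABS}, in arbitrary dimension. For finite $S\subset\Q$ let $M_S=(I\times\Lambda)^S$. A point of $M_S$ is a word. Its letters are labelled by $S$, stand in increasing order, and each carries a value and a parameter $\alpha_i$. Suppose that $i$ stands immediately before $j>i$, with values $x$ and $y$. Then we may exchange them, giving them the values $u$ and $v$ respectively, where $(u,v)=F^{\alpha_i,\alpha_j}(x,y)$.

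Any two reduced expressions of a permutation are connected by braid moves. So by \eqref{YB} each ordering of $S$ is reached with well defined values. The value of $i$ depends only on the set $T$ of labels before it: one can first bring $T$ and $i$ to the front, and then rearrange $T$ and the remaining letters separately. Call this value $x_i^T$ and put $x_i=x_i^\emptyset$. For $i<j$ outside $T$,
\begin{equation}\label{face}
F^{\alpha_i,\alpha_j}\big(x_i^T,x_j^{T\cup i}\big)=\big(x_i^{T\cup j},x_j^T\big).
\end{equation}
We call \eqref{face} the {\it face $(i,j)$ behind $T$}. For $T=\emptyset$ its kernels $A^+$ and $A^-$ will be written $A_{ij}(x_i,x_j)$ and $A_{ji}(x_j,x_i)$.

Bringing $S'\subset S$ to the front defines a map $M_S\to M_{S'}$ which is compatible with the functions $x_i^T$. It is an analytic diffeomorphism followed by a projection. The same is true of the map $M_S\to I^2\times\Lambda^2$ given by the arguments and parameters of $F$ in \eqref{face}. In particular, the inverse limit of the spaces $M_S$ is a countable product of copies of $I\times\Lambda$.

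Assume from now on that some member of the family is nonsingular. The Taylor coefficients of the kernels of all faces are quotients of analytic functions on the connected manifolds $M_S$. Call a point of the inverse limit {\it generic} if no partial derivative of a face vanishes there, and no polynomial over $\Q$ in these coefficients vanishes there unless it vanishes identically. By Baire's theorem generic points are dense. We fix one, freeze the parameters, and work with germs at this point. The following principle is immediate.

\medskip
\noindent{\bf (H)} {\it The vanishing of a rational function over $\Q$ of the Taylor coefficients of the kernels depends only on the relative order of the labels involved. So does the rank of a matrix with such entries.}
\medskip

Each dimension to which we apply (H) is the rank of such a matrix.

\subsection{The operators}
The partial derivatives of all faces are nonzero. By triangularity, both $(x_i)_{i\in S}$ and $(x_i^{S\setminus i})_{i\in S}$ are therefore local coordinates. Define
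$$V_j=\partial_j+\sum_{i\ne j}A_{ij}(x_i,x_j)\,\partial_i,\qquad \partial_i=\partial/\partial x_i .$$
A {\it functional} will mean a finite linear combination of derivatives at the base point. If $G_{ij}$ depends on $(x_i,x_j)$, then $G_{ij}(\xi)$ is the result of applying the functional $\xi$ in the variable $x_j$.

\begin{proposition}\label{comm}
The fields $V_j$ are pointwise linearly independent, and
\begin{equation}\label{VV}
[V_j,V_k]=\mu_{jk}V_j-\mu_{kj}V_k,\qquad \mu_{jk}=\partial_jA_{jk}-V_k\log|1-A_{jk}A_{kj}| .
\end{equation}
For distinct $i,j,k$ and all functionals $\xi,\eta$, the operators $D_{ij}=A_{ij}\partial_i+\mu_{ij}$ satisfy
\begin{equation}\label{E}
[D_{ij}(\xi),D_{ik}(\eta)]=D_{ij}\big(\xi\circ D_{jk}(\eta)\big)-D_{ik}\big(\eta\circ D_{kj}(\xi)\big).
\end{equation}
\end{proposition}

\begin{proof}
The field $V_j$ annihilates $x_l^{\{j\}}$ for all $l\neq j$. If $j\in T$, then by \eqref{face} $x_i^T$ is a function of these, so $V_jx_i^T=0$. Taking $T=S\setminus i$ gives independence.

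The functions $x_i^{\{j,k\}}$, $i\ne j,k$, depend on $x_i,x_j,x_k$ only and have nonzero derivative in $x_i$. So their common level surfaces have tangent planes spanned by $V_j$ and $V_k$, and $[V_j,V_k]$ is a combination of these two fields. Its $j$th component reads
\begin{equation}\label{jcomp}
\mu_{jk}-\mu_{kj}A_{jk}=V_jA_{jk}.
\end{equation}
This and the $k$th component give the formula for $\mu_{jk}$, which depends on $x_j,x_k$ only. The $i$th component of \eqref{VV}, and the coefficient of $V_i$ in the Jacobi identity for $V_i,V_j,V_k$, are
\begin{align}
V_jA_{ik}-V_kA_{ij}&=\mu_{jk}A_{ij}-\mu_{kj}A_{ik},\label{EA}\\
V_j\mu_{ik}-V_k\mu_{ij}&=\mu_{jk}\mu_{ij}-\mu_{kj}\mu_{ik}.\label{Emu}
\end{align}
These are the parts of order one and zero of \eqref{E}.
\end{proof}

\begin{remark}\label{gauge}
One may change each coordinate $x_j$ and multiply each $V_j$ by a non-vanishing function $f_j(x_j)$. Then $D_{ij}$ becomes $f_j(x_j)\,f_i\circ D_{ij}\circ f_i^{-1}$. The commutation relation and \eqref{E}, \eqref{EA}, \eqref{Emu} keep their form. Relations of this shape are familiar from Gibbons--Tsarev systems \cite{OS} and from the non-skew-symmetric classical Yang--Baxter equation.
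\end{remark}

Let $C_1,C_2$ be two conics in the projective plane. The {\it chord map} of \cite{ABS} sends a pair of points of $C_1\times C_2$ to the pair in which the line through them meets $C_1$ and $C_2$ again. We can now state the local result.

\begin{theorem}\label{local}
Suppose that at a generic point the Lie algebra of some kernel $A_{ij}$ has dimension at least three. Then near that point each face \eqref{face} with $T=\emptyset$ is, up to changes of the four variables, the chord map of two distinct smooth real conics.
\end{theorem}

\section{Proof of Theorem \ref{local}}

Principle (H) and Proposition \ref{comm} are unaffected by reversing the order of $\Q$. So we assume that
\begin{equation}\label{N}
\mbox{for $i<j$ the Lie algebra of $A_{ij}$ has dimension at least three.}
\end{equation}
The {\it rank} of a germ $G(x,y)$ is the rank of its matrix of Taylor coefficients. Equivalently, it is the least number of terms in a representation $G=\sum g_r(x)h_r(y)$.

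\subsection{Infinite rank is impossible}
Let $K_x$ be the field of germs of complex meromorphic functions of $x$. A germ has finite rank exactly when it lies in the domain $K_x\otimes_\C K_y$. By a {\it divisor} of such a ring we mean a prime ideal of height one.

\begin{lemma}\label{val}
Let $K,K'$ be extension fields of $\C$ and let $R=K\otimes_\C K'$.
\begin{enumerate}
\item The local ring of a divisor is a discrete valuation ring. Every element of $\mathrm{Frac}\,R$ outside $R$ has a pole on some divisor.
\item The property of having only simple poles is not changed by enlarging $K'$.
\item If $R=K_x\otimes K_y$, then $\partial_x,\partial_y$ preserve the local ring of a divisor, and the derivatives $t_x,t_y$ of a local parameter $t$ are units.
\end{enumerate}
\end{lemma}

\begin{proof}
For finitely generated fields, $R$ is a localization of a smooth $\C$-algebra and (1) is standard. Enlarging a field is a faithfully flat base change, and in characteristic zero it keeps quotients reduced. Hence a divisor contracts to zero or to a divisor, every divisor is such a contraction, and a local parameter remains a local parameter. Passing to the union over finitely generated subfields gives (1) and (2).

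The derivations preserve $R$ and hence its localizations. If $t_x$ were not a unit, the divisor $\mathfrak p$ would be stable under $\partial_x$. Take a nonzero $\sum g_r(x)h_r(y)\in\mathfrak p$ with the fewest terms and with $g_1=1$. Its derivative is shorter, hence zero. So all $g_r$ are constant and the element is a unit, a contradiction.
\end{proof}

\begin{proposition}\label{finite}
All $A_{ij}$ and all $\mu_{ij}$ have finite rank.
\end{proposition}

\begin{proof}
We do not use \eqref{N} here, so by symmetry it suffices to consider $i<j$. Suppose that $A_{ij}$ has infinite rank. By (H) this holds for all $i<j$. For $i<j<k$ write $x,y,z$ for $x_i,x_j,x_k$, and put
$$p=A_{ij},\quad q=A_{ik},\quad b=A_{jk},\quad d=A_{kj},\quad \mu=\mu_{jk},\quad\nu=\mu_{kj}.$$
Then \eqref{EA} is
\begin{equation}\label{lin}
b\,p_y+\mu p-d\,q_z-\nu q=pq_x-qp_x .
\end{equation}
Expanded in powers of $x$, this is a linear system for $b,\mu,d,\nu$ with coefficients in $R=K_y\otimes K_z$. The series $p,p_y,q,q_z$ are linearly independent. Indeed, fix $z$ so that $q,q_z$ span a plane; otherwise $p(\cdot,y)$ would stay on a fixed line modulo this plane, and $p$ would have rank at most three. So $b,\mu,d,\nu\in\mathrm{Frac}\,R$.

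Since $b\notin R$, it has a pole. Consider any pole of $b$, of order $r\ge1$, with local ring $\mathcal O$, parameter $t$ and residue field $\Bbbk$. The fields $K_y$ and $K_z$ embed in $\Bbbk$. So in $\Bbbk[[x]]$ we have $p,q\neq0$ and $p_y\notin\Bbbk p$.

Suppose that $d$ also has a pole there, of order $s\ge1$. By \eqref{VV} the leading terms of $\mu$ and $\nu$ are $s\,b\,t_y/t$ and $r\,d\,t_z/t$. The highest poles in \eqref{lin} must cancel. Thus $r=s$, and $p=\theta q+tW$ with $\theta=\nu/\mu\equiv d\,t_z/(b\,t_y)$ and $W\in\mathcal O[[x]]$. Differentiate this relation in $y$ and in $z$, using $q_y=p_z=0$. In $\Bbbk[[x]]/\Bbbk p$ we obtain
$$p_y\equiv t_yW,\qquad \theta q_z\equiv-t_zW,\qquad\mbox{hence}\qquad (d/b)\,q_z\equiv-p_y .$$
Since $\mu p-\nu q=\mu tW$, equation \eqref{lin} divided by $b$ becomes $(r+2)\,p_y\equiv0$. This is a contradiction.

So $d\in\mathcal O$. By \eqref{jcomp}, $\mu/b-\nu=V_jb/b$ has at most a simple pole, and \eqref{lin} gives
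$$p_y+(\mu/b)\,p-(\nu/b)\,q\in t\,\mathcal O[[x]].$$
If $\nu$ had a multiple pole, the pole of the middle term could not be cancelled. So $\nu$ has at most a simple pole, $\nu/b\in\mathcal O$, and then $\mu/b\in\mathcal O$. As $p_y\notin\Bbbk p$, the element $\nu/b$ is a unit. We conclude that
$$r=1\qquad\mbox{and}\qquad p_y\in\Bbbk p+\Bbbk q .$$
The pair $j<k$ and the pole were arbitrary. Hence $p$ and $q$ are also fractions with only simple poles. Regard them as elements of $\mathrm{Frac}(K_x\otimes\Bbbk)\subset\Bbbk((x))$. By Lemma \ref{val}(2), $p_y$ has only simple poles. But $p$ has a pole, and by Lemma \ref{val}(3) $p_y$ has a double pole there. This contradiction shows that all kernels have finite rank.

Suppose now that $\mu_{ij}$ has infinite rank for $i<j$, and take $i<j<k$. There is a functional $\eta$ with $A_{ik}(\eta)=A_{jk}(\eta)=0$ and $\mu_{jk}(\eta)\ne0$. Apply it to \eqref{Emu} in the variable $x_k$. The term $V_k\mu_{ij}$ disappears, and we get
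$$\mu_{jk}(\eta)\,\mu_{ij}=\eta\big(A_{ij}\partial_i\mu_{ik}+A_{kj}\partial_k\mu_{ik}+\mu_{kj}\mu_{ik}\big).$$
The right-hand side has finite rank in $(x_i,x_j)$, again a contradiction.
\end{proof}

\subsection{An invariant space of finite dimension}
Let $U_{ij}$ be the span of the functions $A_{ij}(x_i,\cdot)$ and $\mu_{ij}(x_i,\cdot)$ of $x_j$. It is finite-dimensional, and $D_{ij}(\xi)=0$ exactly when $\xi$ annihilates it. Put $U_j=\sum_{i\ne j}U_{ij}$.

\begin{proposition}\label{inv}
The space $U_j$ is finite-dimensional and invariant under all $D_{jk}(\eta)$.
\end{proposition}

\begin{proof}
We use the following case of \eqref{E}:
\begin{equation}\label{E0}
D_{kj}(\xi)=0\quad\Longrightarrow\quad[D_{ij}(\xi),D_{ik}(\eta)]=D_{ij}\big(\xi\circ D_{jk}(\eta)\big).
\end{equation}
For a finite set $S\not\ni i,j$ let
$$N_{ij}(S)=\{D_{ij}(\xi):\ D_{sj}(\xi)=0\mbox{ for all }s\in S\}.$$
These finite-dimensional spaces decrease with $S$, so their intersection $N_{ij}$ equals $N_{ij}(S)$ for some $S$. By (H), any set placed in the same way relative to $i,j$ serves equally well. In particular $S$ can be chosen to avoid a given label $k\ne i,j$.

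With such an $S$, write an element of $N_{ij}=N_{ij}(S\cup k)$ as $D_{ij}(\xi)$, where $\xi$ annihilates $U_{sj}$ for $s\in S\cup k$. By \eqref{E0} with $s$ in place of $i$, the functional $\xi\circ D_{jk}(\eta)$ annihilates $U_{sj}$ for $s\in S$. Hence \eqref{E0} gives
\begin{equation}\label{norm}
[N_{ij},D_{ik}(\eta)]\subset N_{ij},\qquad [N_{ij},N_{ik}]=0,
\end{equation}
where for the second relation we take $\eta$ with $D_{jk}(\eta)=0$.

We claim that $N_{ij}$ consists of constants. Suppose that it contains an operator of order one. By (H) so does $N_{ik}$, for $k$ on the same side of $i$ as $j$. Commuting vector fields on a line are proportional, so the first order parts of $N_{ij}$ form a one-dimensional space. By \eqref{norm} it is normalized by the Lie algebra of every $A_{ik}$, $k\ne j$. But the normalizer of $\R\partial$ is spanned by $\partial$ and $x\partial$, which contradicts \eqref{N}.

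Thus $N_{ij}$ is a finite-dimensional space of functions, invariant under the Lie algebra of $A_{ik}$ for $k>i$, $k\neq j$. If it contained a non-constant function, this algebra would act faithfully, and so would be spanned by $\partial,x\partial,x^2\partial$. In each irreducible summand of $N_{ij}$ the kernel of $\partial$ is nonzero and consists of constants, so the summand is trivial. This proves the claim.

On either side of $j$ there is an interval $\Omega$ of labels $i$ for which one set $S$ gives $N_{ij}(S)=N_{ij}$. Fix $k\notin\Omega\cup j$ and a nonzero operator $D=D_{jk}(\eta)$. Let $E=\sum_{s\in S\cup k}U_{sj}$. If $\xi$ annihilates $E$ and $i\in\Omega$, then $D_{ij}(\xi)$ is constant, so $D_{ij}(\xi\circ D)=0$ by \eqref{E0}. This means that $DU_{ij}\subset E$. Since $\dim\ker D\le1$, the space $\sum_{i\in\Omega}U_{ij}$ is finite-dimensional.

By (H), the dimension of a sum of spaces $U_{ij}$ with all $i$ on one side of $j$ depends only on the number of terms. So $U_j$ is finite-dimensional, and it does not change when any one label $k$ is omitted from the sum. If $\xi$ annihilates $U_j$, then by \eqref{E0} $\xi\circ D_{jk}(\eta)$ annihilates all $U_{ij}$ with $i\ne k$, hence $U_j$. This is the required invariance.
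\end{proof}

By (H) and \eqref{N}, $\dim U_j=m+1$ with $m\ge1$ independent of $j$. A nonzero operator of order at most one cannot annihilate $U_j$. So the Lie algebra generated by all $D_{jk}(\eta)$ is finite-dimensional. By \eqref{N} and Lie's classification, its first order parts form the algebra $\mathfrak s_j\cong\mathfrak{sl}_2$ spanned by $\partial,x\partial,x^2\partial$, in a suitable coordinate $x=x_j$. Its elements of order zero preserve $U_j$, so they are constants.

Hence the derived algebra is a copy of $\mathfrak s_j$. Choose $f_j$ in Remark \ref{gauge} so that its element over $\partial$ is $\partial$ itself. The commutation relations then show that this copy consists of the operators $p\,\partial+\lambda p'$, $\deg p\le2$, for a constant $\lambda$. The kernel of $\partial$ is one-dimensional, so the module $f_jU_j$ is irreducible. It is the space $\mathcal P_m$ of polynomials of degree at most $m$, and $\lambda=-m/2$.

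From now on we use this normalization. Thus
\begin{equation}\label{nf}
V_j=g_j(x_j)\partial_j+\sum_{i\ne j}A_{ij}\partial_i,\qquad \mu_{ij}=-\tfrac m2\,\partial_iA_{ij}+e_{ij}(x_j),
\end{equation}
where $A_{ij}\in\mathcal P_2\otimes\mathcal P_m$, $e_{ij}\in\mathcal P_m$, and $g_j$ is a non-vanishing germ.

\subsection{Computing $m$ and $e_{ij}$}

\begin{proposition}\label{two}
We have $m=2$ and $e_{ij}=0$ for all $i\ne j$.
\end{proposition}

\begin{proof}
Let $L_j$ be the dual of $\mathcal P_m$ in the variable $x_j$, and put $a_{ij}(\xi)=A_{ij}(\xi)\partial_i\in\mathfrak s_i$ for $\xi\in L_j$. Let $\Omega=\Q\cap(0,1)$, and let $\mathfrak F$ be the free Lie algebra on $L_0\oplus L_1$. For $i,j\in\Omega$ define a homomorphism $\pi_i:\mathfrak F\to\mathfrak s_i$ and an action of $\mathfrak F$ on $L_j$ by
$$\pi_i(\eta)=a_{ik}(\eta),\qquad \eta\cdot\xi=-\xi\circ D_{jk}(\eta),\qquad \eta\in L_k,\ k=0,1.$$
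By \eqref{N}, $\mathfrak F$ acts on $L_j$ irreducibly, through $\mathfrak{sl}_2$ and possibly the scalars. By \eqref{E}, the map $\xi\mapsto(a_{ij}(\xi))_i$ induces a homomorphism of $\mathfrak F$-modules
\begin{equation}\label{hom}
L_j\longrightarrow\Big(\prod_{i\in\Omega\setminus j}\mathfrak s_i\Big)\Big/\pi(\mathfrak F),\qquad \pi=(\pi_i)_i .
\end{equation}
It is injective or zero.

Suppose that it is injective for some $j$. The identity $\mathrm{ad}_a\,\mathrm{ad}_{[a,b]}\,\mathrm{ad}_a=0$ holds in $\mathfrak{sl}_2$; over $\C$ it is the vector identity $a\times((a\times b)\times(a\times c))=0$. It passes to products and subquotients, hence to $L_j$. For the standard generators $H,E$ of $\mathfrak{sl}_2$ it gives $HEH=0$ on $L_j$. So one of any two consecutive weights is zero, and $m=2$. If nonzero scalars occurred, we would have $(H+c)E(H+c)=0$ for all $c$, which is false. Therefore $D_{j0}$ and $D_{j1}$ generate a three-dimensional Lie algebra. By (H) the same holds for $D_{jk}$ and $D_{jl}$ whenever $k<j<l$. So all $e_{jk}$ vanish.

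It remains to show that \eqref{hom} cannot be zero for all $j$. Let $\mathfrak F_d$ be the finite-dimensional space of elements of degree at most $d$. By (H), the dimension of $\mathfrak F_d\cap\bigcap_{i\in S}\ker\pi_i$ depends only on $|S|$. Consequently:
\begin{equation}\label{star}
\mbox{if $\pi_i(f)=0$ for infinitely many $i\in\Omega$, then $\pi_i(f)=0$ for all $i\in\Omega$.}
\end{equation}
Let $\bar{\mathfrak F}$ be the quotient of $\mathfrak F$ by the common kernel. If all the maps \eqref{hom} vanish, there are unique linear maps $w_j:L_j\to\bar{\mathfrak F}$ with $a_{ij}=\pi_iw_j$ for $i\ne j$. Solvability of these equations within $\mathfrak F_d$ is a rank condition on their finite subsystems. So by (H) one value of $d$ serves for all $j$, and $L=\sum_jw_j(L_j)$ is finite-dimensional.

By \eqref{E} and \eqref{star}, $[w_j(L_j),w_k(L_k)]\subset L$ for $j\ne k$. The dimension of $\sum_{j\in S}w_j(L_j)$ can be computed with the $\pi_i$, $i<\min S$, so it depends only on $|S|$. Hence $L$ is spanned by each of two disjoint sets of labels, and so it is a Lie algebra.

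By \eqref{N} each $\pi_i$ maps $L$ onto $\mathfrak s_i$. A finite-dimensional Lie algebra has finitely many ideals with quotient $\mathfrak{sl}_2$. One of them is the kernel for infinitely many $i$, and it is zero by \eqref{star}. Thus every $\pi_i:L\to\mathfrak s_i$ is an isomorphism. After M\"obius changes of the coordinates these isomorphisms coincide. Then $A_{ij}=B_j(x_i,x_j)$ with $B_j$ independent of $i\in\Omega\setminus j$.

Take $j<k$ in $\Omega$, and put $P=B_k(x,y)$ with $x=x_j$, $y=x_k$. Set $x_i=x_j$ in \eqref{EA} and subtract the result from the $j$th component of the commutation relation. For $\varphi(x)=g_j(x)-B_j(x,x)$ we obtain
$$P\varphi'-\left(1+\tfrac m2\right)P_x\,\varphi=-e_{jk}(y)\,\varphi .$$
The fields $P(\cdot,y)\partial$ generate $\mathfrak{sl}_2$, which has no nonzero character. So $p\varphi'=(1+\frac m2)p'\varphi$ for all $p\in\mathcal P_2$, and $\varphi=0$. Therefore $V_j=\sum_iB_j(x_i,x_j)\partial_i$, the term $i=j$ included. At any point all these vectors lie in the span of $\sum_ix_i^r\partial_i$, $r=0,1,2$. For four labels this contradicts Proposition \ref{comm}.
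\end{proof}

\subsection{The equations of one face}
For quadratic polynomials in $x$ put
$$[p,q]_x=pq'-p'q,\qquad \<p,q\>_x=p'q'-pq''-p''q .$$
The second expression is a constant. It is a nondegenerate invariant form on $\mathfrak{sl}_2$, the number $\<p,p\>$ is the discriminant of $p$, and
\begin{equation}\label{triple}
[p,[p,q]]=\<p,p\>\,q-\<p,q\>\,p .
\end{equation}
For two labels $j,k$ write $x=x_j$, $y=x_k$, $P=A_{jk}$, $Q=A_{kj}$, $g=g_j$, $h=g_k$. We regard $P$ and $Q$ as forms of bidegree $(2,2)$ on $\P^1\times\P^1$, with the arguments in the order $(x,y)$. By Proposition \ref{two}, $[V_j,V_k]=-P_xV_j+Q_yV_k$. The components $j$ and $k$ of this relation are
\begin{align}
[P,Q]_y&=2gP_x-g'P,\label{a}\\
[Q,P]_x&=2hQ_y-h'Q.\label{b}
\end{align}
They are M\"obius covariant when $g,h$ are transformed as quartics.

\begin{lemma}\label{oneface}
The forms $P$ and $Q$ have rank at least two, have no factor depending on one variable only, and are coprime. There are real constants $\kappa_{jk},\rho_{jk}$ such that
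\begin{equation}\label{kr}
\<Q,Q\>_x=\kappa_{jk}h,\qquad\<P,Q\>_x=\rho_{jk}h,\qquad \kappa_{jk}P=2[Q,Q_y]_x+\rho_{jk}Q .
\end{equation}
\end{lemma}

\begin{proof}
For the first assertion we may take $j<k$. By \eqref{N}, $P$ has rank at least two and the quadratics $P(\cdot,y)$ have no common zero. If $Q$ had rank one, they would normalize a line by \eqref{b}, contrary to \eqref{N}. So $Q$ has rank at least two. Solving \eqref{a} for $g,g'$ and \eqref{b} for $h,h'$, we see that $g$ and $h$ are rational.

A form of rank at least two has no double factor in one variable. So if $Q(x_0,\cdot)=0$, then \eqref{b} gives $P(x_0,\cdot)=0$, which is excluded. In the same way \eqref{a} shows that $P(\cdot,y_0)=0$ if and only if $Q(\cdot,y_0)=0$.

Suppose that this happens, and move $y_0$ to infinity. Then $P=p_0+yp_1$ and $Q=q_0+yq_1$. The forms $p_0,p_1$ are coprime, and with $n=[p_1,p_0]$ they form a basis. Also $n$ is orthogonal to both, so $\<n,n\>\ne0$. The coefficient of $y$ in \eqref{a} gives $g=cp_1^2$ with $c\ne0$. The other coefficient gives $p_0q_1=p_1(q_0+2cn)$. Hence $Q=\varepsilon P-2cn$ for a constant $\varepsilon$, and \eqref{b} becomes
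$$-2c\,[n,P]=2\varepsilon hp_1-h'(\varepsilon P-2cn).$$
Pairing with $n$ gives $h'=0$. The coefficient of $y$ then gives $[n,p_1]=0$, which is impossible.

An irreducible common factor $\ell$ of $P$ and $Q$ must therefore involve both variables. It divides $[P,Q]_y$, hence $P_x$ by \eqref{a}, and so $\ell^2$ divides $P$. Likewise $\ell^2$ divides $Q$. Then $P$ and $Q$ are proportional, and \eqref{a} forces $P$ to have rank one. So $P$ and $Q$ are coprime.

Now let $j,k$ be in either order. Pairing \eqref{b} with $Q$ gives the first identity in \eqref{kr}. Define a rational function $\rho_{jk}(y)$ by the second. Applying $[Q,\cdot\,]_x$ to \eqref{b} and using \eqref{triple} gives the third. It shows that $\rho_{jk}Q$ is biquadratic. As $Q$ has no factor in $y$ alone, $\rho_{jk}$ has no pole on $\P^1$, so it is constant.
\end{proof}

In particular, the Lie algebras of both kernels of a face are $\mathfrak{sl}_2$. So the face determines its own normalization, up to M\"obius changes and constant factors $V_j\mapsto c_jV_j$. Under the latter, $\kappa_{jk}\mapsto c_j^2\kappa_{jk}/c_k$ and $\rho_{jk}\mapsto c_j\rho_{jk}$.

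The normalization can be computed rationally from the original Taylor coefficients at a point. Indeed, fix three iterated brackets of Taylor coefficients of $D_{jk}$ in $x_k$ which form a basis of the algebra they generate. A projective coordinate is the ratio of two elements of $\mathfrak s_j$ which vanish at the point to orders two and one. The function $f_j'/f_j$ is the term of order zero of the operator over $\partial$, and we take $f_j=1$ at the point. All this is linear algebra in the chosen basis. With these choices $\kappa_{jk}$ and $\rho_{jk}$ are rational functions over $\Q$ of the Taylor coefficients of the two kernels.

\subsection{The case $\rho_{jk}\neq0$ is impossible}
Here we use that parallel faces are given by the same map.

\begin{proposition}\label{rho}
For all distinct labels, $\kappa_{ij}\ne0$ and $\rho_{ij}=0$.
\end{proposition}

\begin{proof}
Keep the notation for $j,k$ and take a third label $i$. Equation \eqref{EA}, with $i$ and $j$ interchanged, is
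\begin{equation}\label{three}
[A_{ji},P]_x=[A_{ik},A_{ji}]_{x_i}-[A_{ki},P]_y .
\end{equation}
All pairings below are in the variable $x_i$. Put $B=\<A_{ji},A_{ki}\>$. Pair \eqref{three} with $A_{ji}$. By \eqref{kr} and \eqref{a} we get
$$-[B,P]_y=\kappa_{ij}\left(gP_x-\tfrac12g'P\right)=\tfrac12\kappa_{ij}[P,Q]_y .$$
So $2B-\kappa_{ij}Q$ is $P$ times a function of $x$, and this function is constant by Lemma \ref{oneface}. Symmetrically, $2B-\kappa_{ik}P$ is a constant multiple of $Q$. Hence
\begin{equation}\label{B}
2\<A_{ji},A_{ki}\>=\kappa_{ij}Q+\kappa_{ik}P .
\end{equation}
If $\kappa_{ij}=0$, take $k$ on the same side of $i$ as $j$. Then $\kappa_{ik}=0$ by (H), and \eqref{B} gives two orthogonal subspaces of $\mathfrak{sl}_2$, each of dimension at least two. This is impossible, so $\kappa_{ij}\ne0$.

Consider the face $(i,j)$ behind $\{k\}$. When $x_k$ is frozen, $x_i$ and $x_j$ are coordinates for its variables $x_i^{\{k\}}$ and $x_j^{\{k\}}$. The field $\widehat V_i=V_i-(A_{ki}/h)V_k$ annihilates $x_k$ and $x_j^{\{i,k\}}$, and similarly for $\widehat V_j$. So these are the vector fields of that face. Their coefficients are
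$$\widehat A_{ij}=A_{ij}-\tfrac Qh\,A_{ik},\qquad \widehat A_{ji}=A_{ji}-\tfrac Ph\,A_{ki},\qquad \widehat g_j=g-\tfrac{PQ}h,$$
and similarly $\widehat g_i$. Computing $[\widehat V_i,\widehat V_j]$ modulo $V_k$ gives $\widehat\mu_{ij}=\mu_{ij}-(Q/h)\mu_{ik}=-\partial_i\widehat A_{ij}$, and likewise for $\widehat\mu_{ji}$. Thus these data are normalized. From \eqref{kr} and \eqref{B},
$$\<\widehat A_{ji},\widehat A_{ji}\>=\kappa_{ij}g-\tfrac Ph(\kappa_{ij}Q+\kappa_{ik}P)+\kappa_{ik}\tfrac{P^2}h=\kappa_{ij}\widehat g_j .$$
So $\widehat\kappa_{ij}=\kappa_{ij}$, and by symmetry $\widehat\kappa_{ji}=\kappa_{ji}$.

The number $\rho_{ij}^3/(\kappa_{ij}^2\kappa_{ji})$ does not depend on the normalization. Being rational in the Taylor coefficients, it defines a quotient of analytic functions on $I^2$, for the fixed parameters $\alpha_i,\alpha_j$. This function is constant near the base point, hence constant. The face behind $\{k\}$ is the germ of the same map at another point, where by genericity the same formulas apply. Therefore $\widehat\rho_{ij}^{\,3}=\rho_{ij}^3$, and $\widehat\rho_{ij}=\rho_{ij}$ because both are real.

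Expanding $\<\widehat A_{ij},\widehat A_{ji}\>=\rho_{ij}\widehat g_j$, we find
$$Q\,\<A_{ik},A_{ji}\>+P\,\<A_{ij},A_{ki}\>=(\rho_{ij}+\rho_{ik})PQ .$$
Since $P$ and $Q$ are coprime, $B'=\<A_{ik},A_{ji}\>$ is a constant multiple of $P$.

Finally, \eqref{b} for the labels $i,k$, paired with $A_{ik}$, gives $2\<A_{ik},\partial_yA_{ki}\>=\rho_{ik}h'$. So pairing \eqref{three} with $A_{ik}$ yields
$$0=[B',P]_x=-\rho_{ik}\left(hP_y-\tfrac12h'P\right).$$
The last factor is not zero, because $P$ has rank at least two. Hence $\rho_{ik}=0$.
\end{proof}

\subsection{Identifying the conics}
We now have $\kappa_{jk}P=2[Q,Q_y]_x$ with $\kappa_{jk}\ne0$. If $Q$ had rank two, the right-hand side would have rank one. So $Q$ has rank three. In the projective plane of quadratic polynomials consider the smooth conics
$$C_1=\{(\,\cdot-x)^2\}_{x\in\P^1}\qquad\mbox{and}\qquad C_2=\{Q(\cdot,y)\}_{y\in\P^1}.$$
They are distinct because $\<Q,Q\>\neq0$. Take the line through the points $x\in C_1$ and $y\in C_2$. Writing $Q(\cdot,y)$ as a combination of two squares, we see that it meets $C_1$ again at $\bar x=x-2Q/Q_x$. Moreover,
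$$V_k\bar x=\big(-P\<Q,Q\>_x+2h[Q,Q_y]_x\big)/Q_x^2=0 .$$
So $\bar x$ is a local coordinate for the variable $x_j^{\{k\}}$. By symmetry, $\bar y=y-2P/P_y$ is a local coordinate for $x_k^{\{j\}}$.

The definition of $\bar y$ says that the polar form of the quadratic $P(x,\cdot)$ vanishes at $(y,\bar y)$. This polar form is proportional to $[Q(\cdot,y),Q(\cdot,\bar y)]_x/(\bar y-y)$. It vanishes exactly when a combination of $Q(\cdot,y)$ and $Q(\cdot,\bar y)$ has a double zero at $x$. So $\bar y$ is the second point of $C_2$ on our line. By \eqref{face}, for $j<k$ the face is the map $(x,\bar y)\mapsto(\bar x,y)$, which is the chord map. This proves Theorem \ref{local}. \qed

\section{Proof of Theorem \ref{main}}

Suppose first that at a generic point the Lie algebras of both kernels have dimension at most two. This rank condition then holds identically, and $F$ is of affine type by Proposition \ref{affine}. Otherwise Theorem \ref{local} applies at every generic point, and so at a dense set of points of $I^2\times\Lambda^2$. We assume this from now on.

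\subsection{From generic germs to the given map}
We use abelian relations, which were brought to this subject in \cite{G}, and a classical construction from web geometry \cite{PP}. An abelian relation is an identity
$$\varphi_1(x)\,dx+\varphi_2(y)\,dy+\varphi_3(u)\,du+\varphi_4(v)\,dv=0 .$$
It amounts to $\varphi_1=-(u_x\varphi_3+v_x\varphi_4)$, $\varphi_2=-(u_y\varphi_3+v_y\varphi_4)$ and
\begin{equation}\label{web}
u_xu_y\,\varphi_3'+v_xv_y\,\varphi_4'+u_{xy}\,\varphi_3+v_{xy}\,\varphi_4=0 .
\end{equation}
Solve \eqref{web} for $\varphi_4'$, and differentiate in $u$ at fixed $v$ to express $\varphi_3''$. This gives a linear Pfaffian system for $(\varphi_3,\varphi_4,\varphi_3')$. Its coefficients are rational in the derivatives of the map, and analytic wherever the four partial derivatives are nonzero.

If the system is completely integrable, a basis of its solutions defines four curves $Z_r=(\varphi_r^1:\varphi_r^2:\varphi_r^3)$ in the real projective plane. The formulas above show that $Z_1(x),Z_2(y),Z_3(u),Z_4(v)$ are distinct points of a line, and that each $Z_r$ is an immersion transversal to this line.

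For the chord map of two conics with union $f(X,Y)=0$, Abel's theorem provides three abelian relations. They come from the forms $\ell\,dX/f_Y$ with $\deg\ell\le1$, and the corresponding $Z_r$ are the given four points. So the system is completely integrable near a dense set of points of $I^2\times\Lambda^2$, and by continuity wherever it is defined.

For our nonsingular $F$ the solutions extend to the whole square, and we obtain analytic immersions $Z_r$ of $I$. The solutions depend continuously on the parameters, and the space of conics is compact. Passing to the limit from generic points, we find conics $C_1\supset Z_1(I)\cup Z_3(I)$ and $C_2\supset Z_2(I)\cup Z_4(I)$, which may be singular.

Suppose that one of them, say $C_2$, is singular. By transversality, $Z_2$ and $Z_4$ run along two different lines. For fixed $x$ the map $v\mapsto y$ is a perspectivity between these lines. It is affine when their common point is placed at infinity. If $C_1$ is singular too, the same applies to $x\mapsto u$ for fixed $v$. If $C_1$ is smooth, the maps $x\mapsto u$ are its involutions with centres on a fixed line. In the parameter of the one-parameter group preserving $C_1$ and that line, they are locally $t\mapsto b(v)-t$. In both cases $F$ is of affine type by Proposition \ref{affine}.

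\subsection{The position of the arcs}
Let now both conics be smooth. Each chord $Z_1(x)Z_2(y)$ meets their union in four distinct points. So $C_1\ne C_2$, no chord is tangent to either conic, and no $Z_r$ takes a value in $C_1\cap C_2$.

At least one of $Z_1,Z_2$ is not onto its conic. This is clear if the conics meet. If they do not, some tangent to one of them meets the other, and it cannot be a chord. Suppose that $Z_2$ is not onto. Then it is injective and has a limit $p$ at each end of $I$.

We claim that $p\in C_1$. Fix $x$ and let $y$ tend to that end. Then $u$ and $v$ are monotone, and since $F$ is a homeomorphism one of them tends to an end of $I$. For uncountably many $x$ the same coordinate tends to the same end. So one of the two residual points of the line through $Z_1(x)$ and $p$ is the same for uncountably many $x$. If $p\notin C_1$, both residual points are non-constant analytic functions of $x$, a contradiction.

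Thus the conics meet, and no $Z_r$ is onto. So $Z_1$ and $Z_2$ parametrize open arcs $\Gamma_1\subset C_1$ and $\Gamma_2\subset C_2$, whose endpoints lie in $C_1\cap C_2$ by the claim. The map $F$ is equivalent to the chord map on $\Gamma_1\times\Gamma_2$.

At a common endpoint $p$, the two arcs must be tangent and leave $p$ in opposite directions. Otherwise an open set of lines through $p$ would be limits of chords whose two ends tend to $p$. For each such line one residual point would be an endpoint of $Z_3(I)$ or $Z_4(I)$. This can happen for only finitely many lines.

It follows that each arc has two different endpoints. Indeed, if $\Gamma_1=C_1\setminus\{p\}$, then also $\Gamma_2=C_2\setminus\{p\}$, and both arcs leave $p$ in both directions.

\subsection{Identifying the three maps}
Suppose that the arcs have no common endpoint. Choose affine coordinates in which $\Gamma_1$ ends at $(0,-1)$ and at the infinite point of the $X$-axis, while $\Gamma_2$ ends at $(-1,0)$ and at the infinite point of the $Y$-axis. Then
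$$C_1:\ 1+X+Y+\alpha XY=0,\qquad C_2:\ 1+X+Y+\beta XY=0,\qquad\alpha\ne\beta .$$
The function $X$ is a projective coordinate on $C_1$, and the common points of the conics are $X=0,\infty,-1,-1/\alpha$. The arc $\Gamma_1$ avoids the last two, so $\Gamma_1=\{X>0\}$ and $\alpha>0$. Similarly $\Gamma_2=\{Y>0\}$ and $\beta>0$. Take the chord through
$$\left(x,\,-\tfrac{1+x}{1+\alpha x}\right)\qquad\mbox{and}\qquad\left(-\tfrac{1+y}{1+\beta y},\,y\right).$$
Let $u$ be the ordinate of its second point on $C_1$, and $v$ the abscissa of its second point on $C_2$. Substituting the line into the two equations gives $(u,v)=H_I(x,y)$.

Suppose that the arcs have one or two common endpoints, and put $\varepsilon=1$ or $\varepsilon=0$ respectively. Send a common endpoint, together with the common tangent there, to infinity. In suitable affine coordinates
$$C_1:\ Y=X(X+\varepsilon),\qquad C_2:\ Y=\gamma X(X+\varepsilon),\qquad\gamma\ne1,$$
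with $\Gamma_1=\{X>0\}$ and $\Gamma_2=\{X<-\varepsilon\}$. The arcs leave the infinite point in opposite directions, so $\gamma>0$. The chord through the points with abscissae $x$ and $-\varepsilon-y$ has slope
$$s=\frac{x(x+\varepsilon)-\gamma y(y+\varepsilon)}{\varepsilon+x+y}.$$
Write $-\varepsilon-u$ and $v$ for the abscissae of its second points on $C_1$ and $C_2$. Then
$$u=x-s=y\,\tfrac{\gamma\varepsilon+x+\gamma y}{\varepsilon+x+y},\qquad v=y+\tfrac s\gamma=\tfrac x\gamma\,\tfrac{\varepsilon+x+\gamma y}{\varepsilon+x+y}.$$
For $\varepsilon=1$ this is the Kummer map $H_{II}$, and for $\varepsilon=0$ it is $H_{III}$. The proof of Theorem \ref{main} is complete. \qed

\end{document}
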